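\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Reaching Agreement over Lossy Networks:\\ A Minimum-Cut Result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents in a network must coordinate within $r$ rounds. Each message is lost
independently, with probability at most one half. We determine how fast the
least probability of failure decays in $r$. For $k$-set agreement, the exponent
is the weight $\lambda_{k+1}$ of a minimum $(k+1)$-way cut. For \emph{every}
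colorless task that two agents cannot solve without communicating, it is
$\min\{\lambda_m,2\lambda_2\}$, where $m$ is the least number of asynchronous
processes that cannot solve the task wait-free. For consensus, we also find the
exponent of every strongly connected directed network.
\end{abstract}

\section{Introduction}

Agents who must act together often communicate over links that drop messages.
If they face a deadline, no protocol can guarantee agreement (Gray, 1978). A
protocol can only make failure rare. With $r$ rounds and independent losses, the
probability of failure can be made exponentially small in $r$. How large can the
exponent be?

For consensus between two agents, Fraigniaud, Patt-Shamir and Rajsbaum (2025)
found the exact optimum. Their sequel (2026) studies larger groups when each
message reaches either everyone or no one. It leaves open the \emph{stochastic
unicast} model, in which channels fail separately. It also asks about tasks other
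than consensus, in particular set agreement and approximate agreement.

We find the optimal exponents for these tasks in the unicast model, for any
number of agents and any connected undirected network, provided that no message
is more likely to be lost than delivered. We also find the exponent of every
colorless task that two agents cannot solve in silence. In each case, the network
matters only through its minimum cuts.

The simplest case already shows the different forms that the answer can take.

\subsection{Example}

Three agents are linked in a triangle. Each has a private input and must announce
an output after $r$ rounds. Every message is lost with probability $q\le 1/2$,
and its sender is not told.

\paragraph{A. One value.} Suppose that all must announce the same input. A simple
protocol has everyone forward and adopt the input of agent $1$. It fails if the
two channels out of agent $1$ lose every message, and its error probability is
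$q^{2r}$ up to a polynomial factor.

This seems wasteful. If agent $1$ can still hear the others, she learns that they
have not heard her, and she could defer to them. But the others cannot be sure
that she has learned this. We show that no scheme of deferrals and
acknowledgments improves on $q^{2r}$.

\paragraph{B. Two values.} Suppose that the agents may announce up to two
different inputs. Let each adopt the input of the lowest-numbered agent she has
heard of. Three values survive only if the channels $1\to2$, $1\to3$ and $2\to3$
lose every message. This has probability $q^{3r}$, which turns out to be exactly
optimal among protocols that announce only inputs.

\paragraph{C. Nearby values.} Suppose that inputs are $0$ or $1$, that outputs
must lie within $1/10$ of each other, and that a unanimous input must be
respected. Now the agents can compromise gradually, and it no longer suffices
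for a cut to fail in one direction. The optimal error probability is
$q^{4r+o(r)}$. It corresponds to the loss of all messages to and from one agent.

\medskip
In the first two cases, a task that is impossible for $m$ asynchronous processes
fails when an $m$-way cut is down in \emph{one} direction. In the third, the task
fails when a two-way cut is down in \emph{both} directions. Informally, our main
result is this:

\medskip
\emph{For every colorless task that needs communication, the likelier of these
two obstructions determines the optimal error exponent.}

\subsection{Related literature}

The closest work is that of Fraigniaud, Patt-Shamir and Rajsbaum. Their 2025
paper shows that the optimal error of two-agent consensus is
$\min\{q,\,q^2+(1-q)^2\}^r$. It also gives protocols for more agents, but its
multi-round optimality results concern two. Our Theorem \ref{T:set} extends the
branch $q\le1/2$ of their formula to set agreement and to all networks. Their
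2026 paper solves the one-round, three-agent broadcast problem and gives partial
results for more agents and rounds.

A second literature lets an adversary choose the losses. It begins with Santoro
and Widmayer (1989). Coulouma, Godard and Peters (2015) characterize when
consensus is solvable against an oblivious adversary. Godard and Perdereau (2016)
determine, for each graph, how many losses per round $k$-set agreement can
tolerate. Theorems \ref{T:set} and \ref{T:dir} are probabilistic counterparts of
these results, but they do not follow from them. An impossibility proof supplies
one failing execution, whose probability includes a factor $1-q$ for each
delivered message. This gives the exponent only to leading order as $q\to0$.
Moreover, random losses respect no bound per round. Varghese and Lynch (1996) and
Knight, Lehnherr and Rajsbaum (2026) study a different combination, with
randomized protocols and adversarial losses.

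Our proofs use several known ideas. Chains of executions that some agent cannot
tell apart go back to Fischer, Lynch and Paterson (1985), Rubinstein (1989) and
Halpern and Moses (1990). Afek and Gafni (2015) connect wait-free computation to
rounds in which each pair communicates in at least one direction. Colorless tasks
are commonly solved by set agreement, followed by approximate agreement and a
continuous map (Herlihy, Kozlov and Rajsbaum, 2014). The contraction of averages
over overlapping views is also standard (Charron-Bost, F\"ugger and Nowak, 2015).

We add two ingredients. The first is a random choice of hard executions that
loses nothing in the exponent. The second is a way to combine set agreement with
approximate agreement when almost all of the rounds may be useless and nobody
knows which.

\subparagraph{Organization of the paper}
Section \ref{S:model} sets out the model. Section \ref{S:main} states and proves
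the two main theorems, and Section \ref{S:app} applies them. Section
\ref{S:other} considers one-way links and loss rates above one half. Appendix
\ref{A:flood} collects the estimates on flooding, and Appendix \ref{A:dir}
contains the proof for one-way links.

\section{Model}\label{S:model}

The agents $V=\{1,\dots,n\}$, $n\ge2$, are the nodes of a connected undirected
graph. Each edge $e$ carries two channels, one in each direction. In each of $r$
rounds, a message of arbitrary length is sent on every channel. A message on $e$
is lost with probability $q_e$, independently across channels and rounds. The
sender receives no indication of the loss. Unless stated otherwise,
\[
0<q_e\le 1/2 .
\]
A \emph{pattern} $h$ specifies which messages are delivered, and $\mathbb P(h)$
is its probability.

The \emph{weight} of an edge, and of each of its channels, is $\log(1/q_e)$. Let
$\lambda_j$ be the least total weight of the edges between blocks, over all
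partitions of $V$ into $j$ nonempty blocks. Set $\lambda_j=\infty$ if $j>n$,
including $j=\infty$. Merging blocks shows that $\lambda_j$ is nondecreasing in
$j$.

\paragraph{Tasks}
A \emph{complex} is a nonempty family of nonempty sets that is closed under
taking nonempty subsets. A \emph{colorless task} $T$ consists of finite sets $X$
and $Y$ of input and output values, a complex $\mathcal I$ on $X$ containing all
singletons, and a complex $\Delta(\sigma)$ on $Y$ for each $\sigma\in\mathcal I$.
We require $\Delta(\tau)\subseteq\Delta(\sigma)$ when $\tau\subseteq\sigma$. The
agents receive inputs whose set of values is some $\sigma\in\mathcal I$. They
succeed if their set of outputs belongs to $\Delta(\sigma)$.

In \emph{$k$-set agreement}, $X=Y$ has more than $k$ elements, all inputs are
allowed, and $\Delta(\sigma)$ consists of the nonempty subsets of $\sigma$ of
size at most $k$. \emph{Consensus} is the case $k=1$. A set agreement protocol is
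\emph{valid} if every output is always some agent's input.

In \emph{approximate agreement}, $X=\{0,1\}$ and $Y=\{0,1/D,\dots,1\}$ with
$D\ge2$. Outputs must be within $1/D$ of each other and must equal the input if
it is unanimous.

A task \emph{needs communication} if there are no maps $\phi,\psi:X\to Y$ with
\[
\{\phi(a),\psi(b)\}\in\Delta(\{a,b\})\quad\text{whenever }\{a,b\}\in\mathcal I ,
\]
where $a=b$ is allowed. Consensus and approximate agreement need communication.
For $k\ge2$, $k$-set agreement does not.

\paragraph{Error exponents}
A protocol may depend on the network, the loss probabilities, the agents' names
and $r$. It may use private or shared coins that are independent of the losses.
Its \emph{error} is its largest probability of failure over all inputs. Let
$\err_r(T)$ be the infimum of the errors of $r$-round protocols. We say that $T$
has \emph{exponent} $\gamma$ if $\err_r(T)=\exp(-\gamma r+o(r))$. Throughout, the
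network and the task are fixed as $r$ grows.

\paragraph{Wait-free solvability}
Consider deterministic asynchronous \emph{processes} that share read/write
registers. A process \emph{participates} if it takes a step. The processes solve
$T$ \emph{wait-free} if each one that keeps taking steps produces an output, and
the outputs form a set in $\Delta(\sigma)$, where $\sigma$ is the set of inputs
of the participants. Let $m(T)$ be the least number of processes that cannot
solve $T$ wait-free, and let $m(T)=\infty$ if there is no such number. Clearly
$m(T)\ge2$. It is well known that approximate agreement has $m(T)=\infty$.

The main proofs use two classical results.

\begin{description}
\item[Fact 1.] (Borowsky and Gafni, 1993; Herlihy and Shavit, 1999; Saks and
Zaharoglou, 2000.) Suppose that $k+1$ processes with fixed distinct inputs run a
wait-free protocol in which every output is the input of a participant. Then some
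execution has $k+1$ distinct outputs. In particular, $k$-set agreement has
$m(T)=k+1$.

\item[Fact 2.] (Herlihy and Shavit, 1999; for this form, see Herlihy, Kozlov and
Rajsbaum, 2014, Chapter 4.) Let $K_k$ be the compact set of probability vectors
on $X$ whose support belongs to $\mathcal I$ and has at most $k$ elements. If $k$
processes can solve $T$ wait-free, there is a continuous map $f$ from $K_k$ to
the probability vectors on $Y$ such that $\supp f(p)\in\Delta(\supp p)$ for all
$p\in K_k$.
\end{description}

\section{Minimum cuts determine the exponent}\label{S:main}

Our first result concerns general tasks.

\begin{theorem}\label{T:main}
Let $T$ be a colorless task and let $m=m(T)$. If $T$ needs communication, then
its exponent is
\[
\min\{\lambda_m,\,2\lambda_2\}.
\]
Whether or not $T$ needs communication,
\[
\exp(-\lambda_m r-O(1))\le\err_r(T)\le\exp(-\min\{\lambda_m,2\lambda_2\}\,r+o(r)).
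\]
\end{theorem}

Set agreement attains the other end of this range, and here we can be more
precise.

\begin{theorem}\label{T:set}
For $1\le k<n$, the exponent of $k$-set agreement is $\lambda_{k+1}$. The least
error of a valid protocol lies between $\exp(-\lambda_{k+1}r)$ and
$O(r^{n^2})\exp(-\lambda_{k+1}r)$. If $n=k+1$, it is exactly $\prod_e q_e^{\,r}$
for every $r$.
\end{theorem}

We first prove the lower bounds for both theorems and then construct the
protocols.

\subsection{Lower bounds}

In each proof, we bound the sum of the failure probabilities of a deterministic
protocol over a fixed set of inputs. Averaging over the coins gives the same
bound for randomized protocols. Given a partition of $V$, call an input
\emph{blockwise} if it is constant on each block.

\begin{proposition}\label{P:lower}
If $m=m(T)\le n$, then $\err_r(T)\ge|X|^{-m}\exp(-\lambda_m r)$. A valid protocol
for $k$-set agreement, $k<n$, has error at least $\exp(-\lambda_{k+1}r)$.
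\end{proposition}

\begin{proof}
Fix a deterministic protocol and a partition $V_1,\dots,V_m$ that attains
$\lambda_m$. Two blocks are \emph{adjacent} if some edge joins them. For adjacent
blocks, let $\pi_{ij}(A)$ be the probability that, in one round, $A$ is exactly
the set of channels from $V_i$ to $V_j$ that deliver. Put
$Q_{ij}=\pi_{ij}(\varnothing)=\pi_{ji}(\varnothing)$. Then $Q_{ij}\le1/2$, and
the product of the $Q_{ij}$ over unordered adjacent pairs is $\exp(-\lambda_m)$.

\medskip
\emph{Step 1: A random script.} Make the following choices independently in every
round. Decide the fate of each message inside a block according to its true
distribution. Declare each adjacent pair $\{i,j\}$ \emph{silent} with probability
$Q_{ij}$ and \emph{active} otherwise. For an active pair, draw $A$ from
$\pi_{ij}$ and $A'$ from $\pi_{ji}$, independently and each conditioned on being
nonempty. The collection of these choices is the \emph{script}.

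A pattern \emph{fits} the script if, in every round,
\begin{itemize}
\item it agrees with the script inside the blocks;
\item nothing is delivered between a silent pair; and
\item the sets delivered between an active pair are $(A,A')$, $(A,\varnothing)$
or $(\varnothing,A')$.
\end{itemize}

\emph{Step 2: No pattern fits too often.} Fix a pattern, a round and an adjacent
pair, and write $Q=Q_{ij}$. Let $(B,B')$ be the sets that the pattern delivers.
The probability that the script permits them is
\[
\begin{array}{ll}
Q & \text{if } B=B'=\varnothing,\\[2pt]
\pi_{ij}(B) & \text{if } B\ne\varnothing,\ B'=\varnothing,\\[2pt]
\pi_{ji}(B') & \text{if } B=\varnothing,\ B'\ne\varnothing,\\[2pt]
\pi_{ij}(B)\pi_{ji}(B')/(1-Q) & \text{if both are nonempty.}
\end{array}
\]
The first three expressions equal $\pi_{ij}(B)\pi_{ji}(B')/Q$. The fourth is at
most this, because $Q\le1/2$. Multiplying over rounds, pairs and internal
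messages gives
\begin{equation}\label{E:fit}
\Pr[h\text{ fits the script}]\le\exp(\lambda_m r)\,\mathbb P(h).
\end{equation}

\emph{Step 3: For every script, some fitting pattern fails.} Fix the script. We
let $m$ asynchronous processes simulate the protocol. Process $i$ simulates the
agents in $V_i$ and gives them all its own input.

To simulate round $t$, process $i$ writes its agents' round-$t$ messages into an
initially empty register $R(t,i)$. It then reads $R(t,j)$ for each $j\ne i$. It
delivers internal messages as the script prescribes. If $\{i,j\}$ is active and
$R(t,j)$ was found nonempty, it delivers the scripted set of messages from $V_j$.
Otherwise it delivers none from $V_j$. After $r$ rounds, it returns the output of
the first agent in $V_i$. No process ever waits.

Of any two processes, the one that writes later in round $t$ sees the other's
write. So if all processes finish, they have simulated an execution with a
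blockwise input and a fitting pattern. Any other run can be completed to such a
run: give the nonparticipants the input of some participant and let everyone
finish. This changes neither the set of input values nor the outputs already
produced.

If the protocol succeeded for all blockwise inputs and fitting patterns, the $m$
processes would therefore solve $T$ wait-free. This contradicts $m=m(T)$.

\medskip
\emph{Step 4: Counting.} By Step 3, the number of pairs $(x,h)$ such that $x$ is
blockwise, $h$ fits and the protocol fails is always at least one. Taking
expectations and using (\ref{E:fit}),
\[
1\le\exp(\lambda_m r)\sum_{x\text{ blockwise}}\mathbb P[\text{failure on }x].
\]
There are at most $|X|^m$ blockwise inputs, so the first assertion follows.

For a valid set agreement protocol, fix one input that gives the $k+1$ blocks
distinct values. The completion argument shows that every output of the
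simulation is the input of a participant. By Fact 1, some fitting pattern fails
on this one input. The sum in Step 4 can thus be replaced by a single term.
\end{proof}

The second obstruction is simpler.

\begin{proposition}\label{P:silent}
If $T$ needs communication, then $\err_r(T)\ge|X|^{-2}\exp(-2\lambda_2r)$.
\end{proposition}

\begin{proof}
Take a partition $V_1,V_2$ that attains $\lambda_2$. With probability
$\exp(-2\lambda_2r)$, no message crosses it. Fix any such pattern. If the blocks
have inputs $a$ and $b$, their first agents output some $\phi(a)$ and $\psi(b)$.
Since $T$ needs communication, the protocol fails for some pair $(a,b)$. Summing
over these patterns and over the blockwise inputs gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{T:set}}

The lower bounds are in Proposition \ref{P:lower}. For the upper bound, let each
agent store and forward the name and input of the lowest-numbered agent she has
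heard of. At the end she outputs that input. This protocol is valid.

The sum of the stored names falls whenever the state changes, so there are at
most $n^2$ changes. Call the state \emph{unsettled} if more than $k$ names are
stored. A name that has disappeared never returns.

In an unsettled state, the names divide $V$ into at least $k+1$ blocks. A round
leaves the state unchanged only if, on every edge between blocks, the message
carrying the smaller name is lost. This has probability at most
$\exp(-\lambda_{k+1})$. Lemma \ref{L:wait} now gives the upper bound.

Finally, let $n=k+1$ and suppose that all $n$ names are still stored. If some
agent hears a lower-numbered neighbor, then the name of the highest-numbered such
agent disappears. So all names survive a round with probability $\prod_e q_e$,
and they survive $r$ rounds with probability
$\prod_e q_e^{\,r}=\exp(-\lambda_nr)$. \qed

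\subsection{Proof of Theorem \ref{T:main}}

In view of Propositions \ref{P:lower} and \ref{P:silent}, it remains to prove the
following.

\begin{proposition}\label{P:upper}
Let $T$ be a colorless task, $m=m(T)$ and $c=\min\{\lambda_m,2\lambda_2\}$. Then
$\err_r(T)\le\exp(-cr+o(r))$.
\end{proposition}

Put $k=\min\{m-1,n\}$, so that $\lambda_{k+1}=\lambda_m$ and Fact 2 supplies a map
$f$ on $K_k$. The agents will try to reach nearby points of $K_k$ and then apply
$f$.

It is tempting to run set agreement first and approximate agreement afterward.
But then bad luck in either part alone causes failure, and a fraction of the
exponent is lost. Instead, we divide time into many stages, \emph{any two} of
which suffice. The first successful stage moves the agents a safe distance away
from the points that cannot be projected to $K_k$. The second brings them close
together relative to that distance.

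\subsubsection{The protocol}

An \emph{exchange} lasts $L$ rounds. Each agent begins it with a record tagged
with her name, and in each round she forwards all the records of this exchange
that she holds. Her \emph{view} is the set of agents whose records she holds at
the end. It includes herself. The exchange is \emph{good} if the views are totally
ordered by inclusion and at most $k$ of them are distinct. Different exchanges
are good independently. By Lemma \ref{L:views}, an exchange is bad with
probability at most
\begin{equation}\label{E:bad}
b_L=(L+1)^{n^2}\exp(-c(L-n^2)).
\end{equation}

Write $X=\{1,\dots,d\}$. Since $f$ is uniformly continuous, we can choose
$0<\beta\le1/(12k)$ such that
\begin{equation}\label{E:beta}
\|p-p'\|_1\le24dk\beta\quad\Longrightarrow\quad\|f(p)-f(p')\|_\infty<1/|Y| .
\end{equation}
Fix integers $J\ge2$ and $M$, and put $\eta=\beta^J$. Let $M_0$ be the least
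integer with
\[
2(1-1/n)^{M_0}\le\eta/(2M).
\]
For fixed $J$ we have $M_0=O(\log M)$, and we take $M$ large enough that $M>M_0$.
The protocol has $J$ \emph{stages}. Each consists of $M$ exchanges of length
$L=\lfloor r/(JM)\rfloor$.

Each agent holds a \emph{point} $z\in\mathbb R^d$ and a \emph{label} in $X$.
Initially $z$ is the unit vector $\mathbf 1_a$ of her input $a$. Let $z_{(i)}$ be
the $i$th largest coordinate of $z$, with $z_{(i)}=0$ for $i>d$. The
\emph{deficit} of a value $a$ at $z$ is $z_{(1)}-z_a$. The \emph{leader} of $z$
is the least value with deficit zero. In stage $j$, each agent acts as follows.

\begin{enumerate}
\item She sets her label to the leader of her point.
\item In exchange $s=1,\dots,M$, her record is her point and label. After the
exchange, her new point is the average of the points in her view. Her new label
is the least label in her view whose deficit at the new point is at most
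$s\eta/M$. If there is none, it is the leader of the new point.
\item After exchange $M$, she \emph{pushes} her point by adding
$\beta^j\mathbf 1_a$, where $a$ is her label.
\end{enumerate}

After the last stage, she computes
\[
\hat z_a=\max\{z_a-z_{(k+1)},0\}\quad(a\in X),\qquad
\rho(z)=\hat z/\|\hat z\|_1 ,
\]
and outputs the index of a largest coordinate of $f(\rho(z))$. If $\hat z=0$, her
output is arbitrary.

\subsubsection{Analysis}

Let $\sigma$ be the set of input values. By induction, every label belongs to
$\sigma$, and every point is nonzero, is supported in $\sigma$ and has
coordinates in $[0,2]$. Since $\hat z$ has at most $k$ positive coordinates,
$\rho(z)\in K_k$ whenever it is defined.

Distances between points are measured in the maximum norm. Averaging never
enlarges the convex hull of the agents' points. In a good exchange, any two views
satisfy $S\subseteq S'$ for some ordering of the two, and the average over $S'$
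puts weight $|S|/|S'|\ge1/n$ on the average over $S$. A good exchange therefore
multiplies the diameter of the points by at most $1-1/n$.

Call a stage \emph{good} if it contains at least $M_0$ good exchanges.

\medskip
\emph{Step 1: In a good stage, just before the push, the diameter is at most
$\eta/2$, at most $k$ labels are held, and each label has deficit at most $\eta$
at its holder's point.}

By construction, after exchange $s$ each label has deficit at most $s\eta/M$ at
its holder's point. This gives the last assertion.

Let $s_0$ be the index of the $M_0$th good exchange. From its end until the push,
the diameter is at most $\eta/(2M)$. At its end, at most $k$ labels are held,
since an agent's new point and label depend only on her view.

In an exchange $s>s_0$, an agent's point moves by at most $\eta/(2M)$. The
deficit of her old label is then at most $(s-1)\eta/M+\eta/M=s\eta/M$. So her
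view contains an eligible label, and she does not create a new one. The number of
labels therefore remains at most $k$.

\medskip
For Steps 2--4, suppose that stages $j<j'$ are good. Note that
$\eta\le\beta^{j+1}$. Write $\gap(z)=z_{(1)}-z_{(k+1)}$.

\medskip
\emph{Step 2: Every final point has $\gap(z)\ge\beta^j/(2k)$.}

Let $H$ be the convex hull of the points just after the push of stage $j$. Any
$y\in H$ can be written as $y=y'+\beta^jp$. Here $y'$ is in the convex hull of
the points before the push, and $p$ is a probability vector on the labels held at
that time.

By Step 1, $p$ has at most $k$ positive coordinates, so some label $a$ has
$p_a\ge1/k$. Also by Step 1, the deficit of $a$ at $y'$ is at most $2\eta$. Hence
$y_{(1)}\ge y'_{(1)}-2\eta+\beta^j/k$. On the other hand, at most $k$ coordinates
were raised, so $y_{(k+1)}\le y'_{(1)}$. Thus
\[
\gap(y)\ge\beta^j/k-2\eta\qquad\text{for all }y\in H .
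\]

The points within a given distance of $H$ form a convex set. So later averaging,
whatever the losses, does not increase the largest distance from $H$. Later
pushes add at most $\sum_{i>j}\beta^i\le2\beta^{j+1}$ to it. Since $\gap$ is
$2$-Lipschitz, every final point satisfies
\[
\gap(z)\ge\beta^j/k-2\eta-4\beta^{j+1}\ge\beta^j(1/k-6\beta)\ge\beta^j/(2k).
\]

\emph{Step 3: The final diameter is at most $3\beta^{j+1}$.}

By Step 1, the diameter is at most $\eta/2$ before the push of stage $j'$. The
push of stage $i$ increases it by at most $\beta^i$, and averaging does not
increase it. So it ends at most at
$\eta/2+\sum_{i\ge j'}\beta^i\le3\beta^{j+1}$.

\medskip
\emph{Step 4: The outputs are correct.}

Let $z$ and $z'$ be final points. By Step 2,
$\|\hat z\|_1\ge\gap(z)\ge\beta^j/(2k)$. By Step 3,
$\|\hat z-\hat z'\|_1\le2d\|z-z'\|_\infty\le6d\beta^{j+1}$. Therefore
\[
\|\rho(z)-\rho(z')\|_1\le\frac{2\|\hat z-\hat z'\|_1}{\|\hat z\|_1}\le24dk\beta .
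\]
Take $z'$ to be agent $1$'s point. The agent at $z$ outputs a value to which
$f(\rho(z))$ gives weight at least $1/|Y|$. By (\ref{E:beta}), this value belongs
to $\supp f(\rho(z'))$. All outputs thus lie in this one set, which belongs to
$\Delta(\supp\rho(z'))\subseteq\Delta(\sigma)$.

\medskip
\emph{Step 5: The probability of failure.}

If the protocol fails, at most one stage is good. Then at least $(J-1)(M-M_0)$ of
the $JM$ exchanges are bad. By independence and a union bound, the error is at
most $2^{JM}b_L^{(J-1)(M-M_0)}$. From (\ref{E:bad}),
\[
\liminf_{r\to\infty}-\frac1r\log\err_r(T)\ge
c\Bigl(1-\frac1J\Bigr)\Bigl(1-\frac{M_0}M\Bigr).
\]
Letting $M\to\infty$ and then $J\to\infty$ proves Proposition \ref{P:upper}, and
with it Theorem \ref{T:main}. \qed

\section{Particular tasks and networks}\label{S:app}

\subsection{Three exponents}

Although there are infinitely many tasks that need communication, a given network
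assigns them at most three exponents.

\begin{corollary}
A colorless task that needs communication has exponent $\lambda_2$ if $m(T)=2$,
exponent $\min\{\lambda_3,2\lambda_2\}$ if $m(T)=3$, and exponent $2\lambda_2$ if
$m(T)\ge4$.
\end{corollary}

\begin{proof}
In any partition into at least two blocks, the edges leaving a block weigh at
least $\lambda_2$. Each edge between blocks leaves two of them. Hence
$\lambda_j\ge j\lambda_2/2$, and Theorem \ref{T:main} applies.
\end{proof}

When all edges have the same loss probability $q$, the optimal error is
$q^{\kappa r+o(r)}$, with $\kappa$ as follows.
\begin{center}
\begin{tabular}{lccc}
 & consensus & $k$-set agreement & approximate agreement\\ \hline
any tree & $1$ & $k$ & $2$\\
cycle & $2$ & $k+1$ & $4$\\
complete graph & $n-1$ & $kn-k(k+1)/2$ & $2(n-1)$
\end{tabular}
\end{center}
In particular, the size and shape of a tree do not affect these exponents, as
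long as $k<n$.

\subsection{Expected discrepancy}

Fraigniaud, Patt-Shamir and Rajsbaum (2025) measure approximate agreement in
another way. Inputs are binary, outputs lie in $[0,1]$, and a unanimous input
must always be returned. The objective is the \emph{expected discrepancy}, that
is, the expected difference between the largest and smallest outputs, on the
worst input.

\begin{corollary}
The least expected discrepancy lies between $\exp(-\lambda_2r)$ and
$O(r^{n^2})\exp(-\lambda_2r)$.
\end{corollary}

\begin{proof}
Round all outputs at a common threshold drawn uniformly from $(0,1)$. This gives
a valid consensus protocol whose error equals the expected discrepancy.
Conversely, the expected discrepancy of a valid binary consensus protocol equals
its error. Now apply Theorem \ref{T:set}.
\end{proof}

So the probability of exceeding a fixed tolerance can be made to decay with twice
the best exponent of the expected discrepancy.

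\subsection{Computing the exponent}

\emph{Loop agreement} is a family of colorless tasks, each specified by a finite
complex and a loop in it. Two processes can always solve it wait-free, and three
can do so if and only if the loop is contractible. The latter property is
undecidable (Herlihy and Rajsbaum, 1997; Gafni and Koutsoupias, 1999).

\begin{corollary}
Fix the triangle network and a common loss probability $q\le1/2$. No algorithm
can distinguish the colorless tasks with $\err_r=q^{3r+o(r)}$ from those with
$\err_r\le q^{4r+o(r)}$.
\end{corollary}

\begin{proof}
In units of $\log(1/q)$, we have $\lambda_2=2$, $\lambda_3=3$ and
$\lambda_m=\infty$ for $m\ge4$. By the two bounds in Theorem \ref{T:main}, loop
agreement is of the first kind if the loop is not contractible and of the second
kind if it is.
\end{proof}

\section{Other networks and loss rates}\label{S:other}

So far, links have been symmetric and losses no more likely than deliveries. We
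now relax each assumption in turn.

\subsection{One-way links}

Let the network be any strongly connected directed graph in which each channel
$e$ has its own loss probability $q_e\in(0,1/2]$. For $S\subset V$, let $w(S)$ be
the total weight of the channels entering $S$, and define
\[
\lambda^*=\max_{v\in V}\ \min_{\varnothing\ne S\subseteq V\setminus\{v\}}w(S).
\]
In an undirected network, $\lambda^*=\lambda_2$.

\begin{theorem}\label{T:dir}
For binary consensus,
\[
\frac{\exp(-\lambda^*r)}{n+3}\le\err_r\le O(r^{n^2})\exp(-\lambda^*r).
\]
The upper bound is attained by flooding the input of a maximizing agent $v$.
\end{theorem}

Here it is not enough to use one cut, since a cut that is weak in one direction
may be strong in the other. The proof, in Appendix \ref{A:dir}, uses $n$ cuts at
once.

\subsection{Frequent losses}

Our upper bounds and Proposition \ref{P:silent} hold for all $q_e\in(0,1)$.
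Proposition \ref{P:lower} uses only that $Q_{ij}\le1/2$ for adjacent blocks of
one minimum partition. On the complete graph, for instance, the consensus
exponent is $(n-1)\log(1/q)$ whenever $q^{n-1}\le1/2$. In general, however, the
threshold of one half cannot be raised, whatever the value of $k$.

\begin{claim}
On the complete graph with $n=k+1$ agents and a common loss probability
$q\in(1/2,1)$, there is a valid protocol for $k$-set agreement whose error decays
with an exponent greater than $\lambda_{k+1}$.
\end{claim}

\begin{proof}
Agents $1$ and $2$ ignore the others and follow the rule of Fraigniaud,
Patt-Shamir and Rajsbaum (2025): each takes the other's current value whenever
she hears it. Agent $v\ge3$ takes the current value of the lowest-numbered agent
she hears, if that number is less than $v$. Otherwise an agent keeps her value.

All $n$ values survive a round only if they are permuted. This requires that both
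or neither of the messages between $1$ and $2$ arrive, and that no $v\ge3$ hear a
lower-numbered agent. The probability is
$(q^2+(1-q)^2)\,q^{\binom n2-1}$, which is less than $q^{\binom n2}$.
\end{proof}

\section{Conclusion}

For the tasks studied here, the best attainable exponent is fixed by the minimum
cuts of the network and by one integer from the theory of wait-free computation.
Some questions remain. Except when $n=k+1$ in Theorem \ref{T:set}, we have not
found the exact optimum for a given $r$. For tasks that do not need
communication, other than set agreement, we have only the two bounds of Theorem
\ref{T:main}. The general exponents for loss rates above one half, and for set
agreement with one-way links, are also open.

\appendix

\section{Appendix: Flooding}\label{A:flood}

The first lemma says that a procedure that can change its state only a bounded
number of times stays unsettled only by standing still in almost every round.

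\begin{lemma}\label{L:wait}
Consider a state that is updated in each round as a function of the current state
and that round's losses. Suppose that
\begin{enumerate}
\item[(a)] the state changes at most $n^2$ times;
\item[(b)] states are either settled or unsettled, and a settled state never
leads to an unsettled one; and
\item[(c)] a round leaves any unsettled state unchanged with probability at most
$\exp(-c)$, where $c\ge0$.
\end{enumerate}
Then the state is unsettled after $L$ rounds with probability at most
$(L+1)^{n^2}\exp(-c(L-n^2))$.
\end{lemma}

\begin{proof}
The bound is trivial if $L<n^2$. Otherwise, if the final state is unsettled, some
$L-n^2$ rounds begin in an unsettled state and leave it unchanged. For a given
set of rounds, successive conditioning bounds the probability of this by
$\exp(-c(L-n^2))$. There are $\binom L{n^2}\le(L+1)^{n^2}$ such sets.
\end{proof}

The second lemma explains why the two obstructions in Theorem \ref{T:main} are
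the only ones. Too many distinct views reveal a $(k+1)$-way cut, while
incomparable views reveal two two-way cuts.

\begin{lemma}\label{L:views}
Let $c=\min\{\lambda_{k+1},2\lambda_2\}$. An exchange of length $L$ is bad with
probability at most $(L+1)^{n^2}\exp(-c(L-n^2))$.
\end{lemma}

\begin{proof}
The state is the list $(S_v)_{v\in V}$ of current views. Call it settled if the
views are totally ordered by inclusion and at most $k$ are distinct. Views only
grow, which gives (a). Each new view is a union of old views, and a union of
members of a chain is a member of that chain. This gives (b).

For (c), call a channel $u\to v$ \emph{useful} if $S_u\not\subseteq S_v$. The
state is unchanged only if all useful channels lose their messages. It suffices
to show that, in an unsettled state, they weigh at least $c$ in total. Note that
an edge joining different views carries at least one useful channel. If there are
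more than $k$ distinct views, the total is therefore at least $\lambda_{k+1}$.

Otherwise, two views are incomparable. There are then agents $x$ and $y$ such
that
\[
B=\{v:x\in S_v,\ y\notin S_v\}\quad\text{and}\quad
C=\{v:y\in S_v,\ x\notin S_v\}
\]
are both nonempty. An edge between $B$ and $C$ carries two useful channels. An
edge with exactly one end in $B\cup C$ carries at least one. The total weight is
thus at least the weight of the edges leaving $B$ plus that of the edges leaving
$C$. This is at least $2\lambda_2$.
\end{proof}

\section{Appendix: One-way links}\label{A:dir}

\subsection{A random path of patterns}

In this subsection, patterns describe a single round. For a set $A$ of channels,
let $Q(A)=\prod_{e\in A}q_e$. The next lemma leads from a pattern in which $A$ is
down to one in which $A'$ is down, without visiting any pattern too often.

\begin{lemma}\label{L:path}
For any sets $A$ and $A'$ of channels, there is a random sequence of patterns
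$g_1,\dots,g_\ell$ with the following properties.
\begin{enumerate}
\item[(i)] Consecutive patterns differ on one channel.
\item[(ii)] The law of $g_1$ is $\mathbb P$ conditioned on all of $A$ being lost,
and the law of $g_\ell$ is $\mathbb P$ conditioned on all of $A'$ being lost.
\item[(iii)] The expected number of visits to any pattern $g$ is at most
$\mathbb P(g)/\min\{Q(A),Q(A')\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Keep the channels in $A\cap A'$ down throughout. Draw those outside $A\cup A'$
once from their true law and keep them fixed. The first choice contributes a
factor $1/Q(A\cap A')$ to the ratio of expected visits to $\mathbb P(g)$, and the
second contributes none. We may therefore assume that $A$ and $A'$ partition the
channels. By reversing the sequence, we may also assume $Q\le Q'$, where $Q=Q(A)$
and $Q'=Q(A')$. If $Q=1$ there are no channels and nothing to prove, so let
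$Q<1$.

Write a pattern as $(x,y)$, where $x\subseteq A$ and $y\subseteq A'$ are the sets
that deliver. Let $\pi$ and $\pi'$ be their laws. Order the channels. Draw $\xi$
from $\pi$ and, if $A'\ne\varnothing$, draw $\zeta$ from $\pi'$, independently
and each conditioned on being nonempty. Independently, choose one of three
sequences.
\begin{itemize}
\item With probability $Q$, use the single pattern $(\varnothing,\varnothing)$.
\item With probability $Q'-Q$, start at $(\varnothing,\varnothing)$ and add the
elements of $\xi$ in order.
\item With probability $1-Q'$, start at $(\varnothing,\zeta)$ and add the
elements of $\xi$ in order. Then remove the elements of $\zeta$ in reverse order.
\end{itemize}
Properties (i) and (ii) are immediate.

For (iii), let $x\ne\varnothing$ and let $A_x$ consist of the channels of $A$ that
come after the last element of $x$. Since $A_x$ omits a channel of $A$, we have
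$Q(A_x)\ge2Q$. Hence
\[
\Pr[x\text{ is an initial segment of }\xi]
=\frac{\pi(x)}{Q(A_x)(1-Q)}\le\frac{\pi(x)}{2Q(1-Q)} .
\]
The analogous bound holds for $\zeta$. Now divide the expected number of visits
to $(x,y)$ by $\pi(x)\pi'(y)$. If $x=\varnothing$, the ratio is exactly $1/Q$. If
$x\ne\varnothing$ and $y=\varnothing$, it is at most
\[
\frac{(Q'-Q)/(2Q)+1-Q'}{(1-Q)Q'}\le\frac{(Q'-Q)/Q+1-Q'}{(1-Q)Q'}=\frac1Q .
\]
If both are nonempty, only the third sequence matters. Adding its two halves and
counting their common pattern $(\xi,\zeta)$ once, the ratio is at most
\[
\frac1{1-Q}\Bigl(\frac1{2Q}+\frac1{2Q'}-1\Bigr)\le\frac1Q . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:dir}}

For the upper bound, flood the input of an agent $v$ who attains $\lambda^*$. The
set of uninformed agents only shrinks. While it is nonempty, a round leaves it
unchanged with probability at most $\exp(-\lambda^*)$. Lemma \ref{L:wait}
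applies.

For the lower bound, put $\mu=\exp(-\lambda^*)$. For each agent $v$, choose a
nonempty set $S_v$ with $v\notin S_v$ and $w(S_v)\le\lambda^*$. Let $\mathcal F$
be the family of these sets, and fix a deterministic protocol.

Let $C$ be a list of the agents' states after $t$ rounds. For $S\in\mathcal F$,
let $\val_t(C,S)$ be the probability that the first agent of $S$ outputs $1$,
given that all later messages entering $S$ are lost. This depends only on the
states of the agents in $S$. Define
\[
\osc_t(C)=\max_{S,S'\in\mathcal F}|\val_t(C,S)-\val_t(C,S')| .
\]

Write $Cg$ for the states that follow $C$ under the one-round pattern $g$. Fix
$S,S'\in\mathcal F$ and apply Lemma \ref{L:path} to the sets of channels entering
them. By (ii),
\[
\val_t(C,S)-\val_t(C,S')
=\mathbb E\bigl[\val_{t+1}(Cg_1,S)-\val_{t+1}(Cg_\ell,S')\bigr].
\]
By (i), $Cg_i$ and $Cg_{i+1}$ differ in the state of at most one agent $v$. They
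therefore have the same value of $\val_{t+1}(\cdot,S_v)$. By the triangle
inequality, the expression in brackets is at most $\sum_i\osc_{t+1}(Cg_i)$ in
absolute value. Now (iii) gives
\[
\mu\osc_t(C)\le\sum_g\mathbb P(g)\osc_{t+1}(Cg).
\]
After the last round, $\osc_r$ is at most one, and it is zero unless two agents
disagree. Thus the probability $F(x)$ of failure on input $x$ satisfies
$F(x)\ge\mu^r\osc_0(x)$.

For $i=0,\dots,n$, let $x^i$ be the input in which exactly the first $i$ agents
hold $1$. Then $\val_0(x^{i-1},S_i)=\val_0(x^i,S_i)$ for $i\ge1$. So, for any
fixed $S\in\mathcal F$,
\[
\val_0(x^n,S)-\val_0(x^0,S)\le\sum_{i=0}^n\osc_0(x^i).
\]
Finally, all messages entering $S$ are lost with probability at least $\mu^r$.
Hence $F(x^0)\ge\mu^r\val_0(x^0,S)$ and $F(x^n)\ge\mu^r(1-\val_0(x^n,S))$.
Combining these inequalities,
\[
F(x^0)+F(x^n)+\sum_{i=0}^nF(x^i)\ge\mu^r .
\]
Averaging over the coins extends this to randomized protocols. The left side has
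$n+3$ terms, which proves the theorem. \qed

\end{document}
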